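\documentclass[12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\g}{\mathfrak{g}}
\newcommand{\sli}{\mathfrak{sl}}
\newcommand{\psl}{\mathfrak{psl}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\R}{\mathcal{R}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\vac}{|0\rangle}
\newcommand{\git}{/\!\!/}
\newcommand{\gr}{\operatorname{gr}}
\newcommand{\num}[1]{[\![#1]\!]}

\title{Reductive orbifolds, associated varieties and constant connections}
\author{Claude}
\date{Autonomous unpublished manuscript}

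\begin{document}

\begin{abstract}
We determine, up to a finite morphism, the associated variety of the orbifold $V^G$ of any simple, strongly finitely generated vertex operator superalgebra of CFT type by any reductive group of automorphisms. Twisting $V$ by constant connections gives a family $\X\to\g$ with central fibre $X_V$, and we prove that restriction is a finite surjective morphism $\X\git G\to X_{V^G}$. For inner actions, and for free field and universal affine algebras, $\X$ is the product $\g\times X_V$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The vertex operator algebras (VOAs) produced by supersymmetric gauge theories remember part of the geometry of those theories. The basic invariant is the associated variety $X_V$~\cite{Ar}, which is expected to recover the Higgs branch both in four dimensions~\cite{BR} and at the boundary of three-dimensional theories~\cite{BF}. Such algebras often have continuous symmetry groups, and passing to the invariant subalgebra, or orbifold, is a standard way of making new VOAs from old ones. This raises the following question.

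\begin{problem}\label{problem}
Let a reductive group $G$ act on $V$. Determine $X_{V^G}$.
\end{problem}

For finite groups there is a substantial literature. Miyamoto proved that cyclic orbifolds of simple lisse VOAs are lisse~\cite{Mi}, Xu treated the icosahedral orbifold of $L_1(\sli_2)$~\cite{Xu}, and associated varieties of finite group orbifolds are the subject of recent work of Riesen~\cite{Ri}. For groups of positive dimension, Linshaw proved that orbifolds of various free field and affine VOAs are strongly finitely generated~\cite{Lin1,Lin2,Lin3}. To our knowledge, however, no general description of $X_{V^G}$ has been available when $\dim G>0$.

The obvious guess $X_V\git G$ is wrong. For instance, $L_1(\sli_2)$ is lisse, while its $SO_3$-orbifold is the Virasoro VOA at $c=1$, whose associated variety is a line. A richer example is provided by work of Ferrari and Suter and of Arakawa and Moreau.

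\begin{theorem}[\cite{FS,AM}]\label{thm:FS}
For $n\geq4$, the associated variety of $L_1(\psl_{n|n})$ is the closure of the minimal nilpotent orbit of $\sli_n$. That of its subalgebra $L_1(\sli_n)\otimes L_{-1}(\sli_n)$ is the closure of the sheet containing this orbit.
\end{theorem}

This subalgebra is the orbifold by the group $\C^\times$ that rescales the two odd blocks of $\psl_{n|n}$ oppositely. Taking invariants has thus added a semisimple direction to the variety. We show that the extra directions always come from the Lie algebra $\g$ of $G$. For $a\in\g$, let $V^a$ be the vertex algebra with underlying space $V$ and fields
\[
Y^a(u,z)=Y(e^{-za}u,z).
\]
It contains $V^G$ as a subalgebra. The varieties $X_{V^a}$ are the fibres of a $G$-equivariant family $\X\to\g$, and there is a restriction map $\rho:\X\to X_{V^G}$.

\begin{theorem}\label{thm:main}
Let $V$ be a simple, strongly finitely generated vertex operator superalgebra, graded by $\frac12\mathbb{N}$ with $V_0=\C\vac$, and let $G$ be a reductive group of automorphisms of $V$.
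\begin{enumerate}
\item $X_{V^G}$ is an affine variety, and $\rho$ induces a finite surjective morphism
\[
\X\git G\longrightarrow X_{V^G}.
\]
\item The projection $\X\to\g$ descends to a continuous map $\pi:X_{V^G}\to\g\git G$.
\end{enumerate}
\end{theorem}

In the most familiar cases the family is trivial, and Problem~\ref{problem} becomes a problem of classical invariant theory.

\begin{corollary}\label{cor:product}
Suppose in addition that the action is inner, or that $V$ is a tensor product of free field and universal affine algebras with $G$ acting linearly on the generators. Then there is a finite surjective morphism
\[
(\g\times X_V)\git G\longrightarrow X_{V^G}.
\]
In particular the two varieties have the same dimension, and $X_{V^G}$ is irreducible if $X_V$ is.
\end{corollary}

Our first step resembles the key step of~\cite{FS}. There, a vector quadratic in the charged fields yields the $2\times2$ minors, and these remove the semisimple elements from the sheet. We use minors of charged fields in the opposite direction, to construct the semisimple element belonging to a given point $\phi\in X_{V^G}$. If a multiplet of fields spans a representation of dimension $p$, the $(p+1)\times(p+1)$ minors of its invariant bilinears vanish. This forces all correlation functions over $\phi$ to be exponential polynomials, up to poles on the diagonals (Section~\ref{sec:minors}). The exponents are the eigenvalues of an element of $\g$ (Section~\ref{sec:connection}). Finally we minimise the remaining polynomial growth over all gauge transformations, and the leading terms at the minimum form a point of $\X$ above $\phi$ (Section~\ref{sec:variety}).

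Several other ingredients have precedents. Determinantal relations among bilinears are central to~\cite{Lin1,Lin2}, and exponential polynomials classify the quasifinite highest weight $\mathcal W_{1+\infty}$-modules~\cite{KR}. Twisting by connections appears in~\cite{BD,CCG,FL}. The minimisation is modelled on the notion of depth in~\cite{MP,CK} and uses Kempf's theorem~\cite{Ke}.

\section{Preliminaries}

\subsection{Notation \& conventions}
We work over $\C$, and $V$, $G$ are as in Theorem~\ref{thm:main}. The group $G$ may be disconnected. It acts faithfully, preserves the parity and the conformal vector, and acts algebraically on each $V_\Delta$. We put $A=V^G$ and write $A_+$ for its part of positive weight, $\Pi$ for the projection onto $G$-invariants, and $V^{[E]}$ for the isotypic component of an irreducible representation $E$. We fix a maximal torus $H\subset G^0$.

Homogeneous vectors are homogeneous for both conformal weight and parity. The symbol $\pm$ stands for a sign coming from reordering, and brackets are superbrackets. We write $O(z^r)$ for a Laurent series in $z^{-1}$ all of whose exponents are at most $r$.

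\subsection{Vertex algebras}
Our general reference is~\cite{FBZ}. We use simplicity through the following standard facts, for which see also~\cite{DM}.

\begin{lemma}\label{lem:simple}
Let $u:E\to V_\Delta$ be a homogeneous $G$-embedding of an irreducible representation, and let $u_i$ be the images of a basis.
\begin{enumerate}
\item There is a homogeneous $G$-map $\bar u:E^*\to V_{\Delta'}$, for some $\Delta'$, such that the images $\bar u^j$ of the dual basis satisfy $(u_i)_{(\Delta+\Delta'-1)}\bar u^j=\delta_i^j\vac$.
\item The map $Y(\cdot,z)\cdot:u(E)\otimes V\to V(\!(z)\!)$ is injective.
\item Every irreducible representation of $G$ occurs in $V$.
\end{enumerate}
\end{lemma}
\begin{proof}
By simplicity, $v_{(n)}u_1=\vac$ for some homogeneous $v$, of weight $\Delta'$ say. By skew-symmetry, the $n$-th product is a non-zero invariant pairing $u(E)\times V_{\Delta'}\to\C$. This gives (1). By locality, the kernel in (2) is stable under the modes of $V$ acting on the second factor. If it were non-zero, the density theorem would put some $u'\otimes\vac\neq0$ in it, which is absurd. By (1) and (2), the irreducible representations occurring in $V$ are closed under duals and constituents of tensor products. Since the action is faithful, (3) follows.
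\end{proof}

\subsubsection{Associated varieties}
For a vertex superalgebra $W$, let $C_2(W)$ be the span of the vectors $u_{(-2)}v$, and let $R_W=W/C_2(W)$, with product induced by $u_{(-1)}v$. The associated variety $X_W$ is the set of algebra homomorphisms $R_W\to\C$. Equivalently, it consists of the even functionals $\psi$ on $W$ with $\psi(\vac)=1$ and
\[
\psi(Y(u,z)v)=\psi(u)\psi(v)+O(z^{-1}).
\]
We write $\phi_0\in X_A$ for the point that vanishes on $A_+$.

\subsubsection{Correlation functions}
Let $\psi\in V^*$, and let $u_1,\dots,u_n$ be homogeneous of weights $\Delta_i$. Put
\[
\Theta=\prod_{i<j}(z_i-z_j)^{\lfloor\Delta_i+\Delta_j\rfloor}.
\]
By locality, the \emph{numerator}
\[
\num{u_1\otimes\dots\otimes u_n}_\psi=\Theta\,\psi\bigl(Y(u_1,z_1)\cdots Y(u_n,z_n)\vac\bigr)
\]
is a power series in $z_1,\dots,z_n$. The \emph{correlation function} $\langle u_1(z_1)\cdots u_n(z_n)\rangle_\psi$ is the numerator divided by $\Theta$. It is supersymmetric in the slots.

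Split the slots into two sets $S$ and $S'$, carrying tensors $t$ and $t'$. Put $z_i=y+x_i$ for $i\in S$, and write $z'$ for the other variables. Associativity gives
\begin{equation}\label{eq:assoc}
\num{t\otimes t'}_\psi=\pm\,\Theta_{S,S'}\,\psi\bigl(Y(w(x),y)v(z')\bigr).
\end{equation}
Here $\Theta_{S,S'}$ is the product of the factors of $\Theta$ joining $S$ to $S'$, while $w(x)\in V[\![x]\!]$ and $v(z')\in V[\![z']\!]$ are the $V$-valued numerators of $t$ and $t'$.

\subsubsection{Twisting by a constant connection}
Let $W$ be a $\frac12\mathbb N$-graded vertex superalgebra on which $G$ acts rationally, preserving the grading.

\begin{definition}
For $a\in\g$, the \textbf{twist} $W^a$ is the space $W$ with vacuum $\vac$, translation operator $T-a$ and fields $Y^a(u,z)=Y(e^{-za}u,z)$.
\end{definition}

The axioms follow at once from the fact that $a$ is a locally finite derivation. The products of $W^a$ and $W$ are related by the finite sums
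\begin{equation}\label{eq:twist}
u^a_{(n)}v=\sum_{k\geq0}\frac{(-1)^k}{k!}(a^ku)_{(n+k)}v,\qquad u_{(n)}v=\sum_{k\geq0}\frac1{k!}(a^ku)^a_{(n+k)}v.
\end{equation}
Taking for $a$ the tautological element of $\g\otimes\C[\g]$ makes $W\otimes\C[\g]$ a vertex algebra over $\C[\g]$. We denote its $C_2$-algebra by $\R(W)$. It carries an action of $G$, it is graded with $\g^*$ in degree one, and its fibre over $a$ is $R_{W^a}$. By the graded Nakayama lemma, it is generated by $\g^*$ and any set of homogeneous strong generators of $W$.

\begin{definition}
We put $\X=\operatorname{specm}\R(V)=\{(a,\psi)\mid a\in\g,\ \psi\in X_{V^a}\}$ and $\rho(a,\psi)=\psi|_A$.
\end{definition}

\subsubsection{Modules at infinity}\label{sec:modules}
In what follows operators act on the right. Suppose that $u(z)=\sum u_nz^{-n-1}$ and $v(z)$ are maps $M\to M(\!(z^{-1})\!)$ with $(z-y)^N[u(z),v(y)]=0$. For $m\in M$, the series $(z-y)^Nm\,u(z)v(y)$ has powers of both variables bounded above, so it has a Taylor expansion at $z=y$. The coefficient of $(z-y)^{N-n-1}$ defines the field $u(y)_{(n)}v(y)$. As for left modules,
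\begin{align}
[u_n,v(z)]&=\sum_{j\geq0}\binom njz^{n-j}\,u(z)_{(j)}v(z),\label{eq:comm}\\
u(z)_{(-1)}v(z)&=u_+(z)v(z)\pm v(z)u_-(z),\label{eq:normal}
\end{align}
where $u_+$ contains the modes $u_n$ with $n<0$ and $u_-=u-u_+$.

Call a vector $m$ \emph{smooth} for a family of mutually local series if $m\,u(z)\in M(\!(z^{-1})\!)$ for each of them. If $m$ is smooth then so is every $m\,u_n$. To see this, divide $(z-y)^Nm\,u(z)v(y)$ by $(z-y)^N$, expanding in $y/z$.

Let $K=\C(\!(z^{-1})\!)$, and extend the products of $V$ bilinearly to $V\otimes K$.

\begin{definition}
Let $\alpha\in\g\otimes K$ and $\nabla=\partial_z-\alpha$. An \textbf{$\alpha$-module} is a space $M$ with a $K$-linear map $u\mapsto u(z)$ from $V\otimes K$ to $\operatorname{Hom}(M,M(\!(z^{-1})\!))$, such that $\vac(z)=1$, the fields of $u\in V_\Delta$ and $v\in V_{\Delta'}$ are local of order $\lfloor\Delta+\Delta'\rfloor$, and
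\begin{equation}\label{eq:module}
u(z)_{(n)}v(z)=\sum_{k\geq0}\frac1{k!}\bigl((\nabla^ku)_{(n+k)}v\bigr)(z).
\end{equation}
For $\phi\in X_A$, a \textbf{$\phi$-vector} is a vector $m$ with $m\,w(z)=\phi(w)m+O(z^{-1})$ for all $w\in A$.
\end{definition}

By the Leibniz rule it suffices to check \eqref{eq:module} for $u,v\in V$. The case $v=\vac$, $n=-2$ reads
\begin{equation}\label{eq:deriv}
\partial_z\bigl(u(z)\bigr)=(Tu+\nabla u)(z).
\end{equation}
For $g\in G(K)$, the fields $(gu)(z)$ make $M$ a module for the connection $g^{-1}\alpha g-g^{-1}\partial_zg$. This \emph{gauge transformation} does not change the fields of $A$.

\subsection{The isotypic filtration}
Fix a faithful self-dual representation $E_0$ of $G$ containing the trivial representation. Let $F_dV$ be the sum of the $V^{[E]}$ over the constituents $E$ of $E_0^{\otimes d}$. Then
\[
F_0V=A,\qquad \bigcup_dF_dV=V,\qquad (F_dV)_{(n)}F_{d'}V\subset F_{d+d'}V.
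\]
The associated graded vertex algebra $\gr V=\bigoplus_dF_dV/F_{d-1}V$ has no $G$-invariants in positive degree $d$.

\section{Minors \& exponential polynomials}\label{sec:minors}

Fix $\phi\in X_A$. Let $\W_\phi$ be the space of $\psi\in V^*$ such that
\[
\psi(Y(w,z)v)=\phi(w)\psi(v)+O(z^{-1})\qquad(w\in A,\ v\in V).
\]
Since $\Pi$ commutes with the modes of $A$, the functional $\psi_0=\phi\circ\Pi$ lies in $\W_\phi$.

\begin{lemma}\label{lem:cluster}
Let $\psi\in\W_\phi$, and suppose that the tensor $t$ in the slots $S$ is $G$-invariant. Put $\partial_S=\sum_{i\in S}\partial_{z_i}$ and $D=\deg\Theta_{S,S'}$. Then
\[
\partial_S^{D}\num{t\otimes t'}_\psi=\pm D!\,\num{t}_{\psi_0}\num{t'}_\psi,\qquad \partial_S^{D+1}\num{t\otimes t'}_\psi=0.
\]
\end{lemma}
\begin{proof}
In \eqref{eq:assoc} we have $w(x)\in A[\![x]\!]$. Hence each coefficient in $x,z'$ is a polynomial in $y$ of degree at most $D$, and the coefficient of $y^D$ is $\pm\phi(w(x))\psi(v(z'))$. Moreover $\phi(w(x))$ is translation invariant, because $\phi\circ T=0$.
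\end{proof}

\begin{proposition}\label{prop:minors}
For $\psi\in\W_\phi$, every numerator is a finite sum
\[
\sum_{c\in\C^n}e^{c_1z_1+\dots+c_nz_n}P_c(z)
\]
with $P_c$ polynomials. The exponent $c_i$ lies in a finite set $C_{\Delta_i}$ depending only on $\phi$ and $\Delta_i$, and $\deg P_c$ is bounded in terms of $\Delta_1,\dots,\Delta_n$. If $\phi=\phi_0$, all exponents vanish.
\end{proposition}
\begin{proof}
Take $u,\bar u$ as in Lemma~\ref{lem:simple}, and let $p=\dim E$. Let $h$ be a numerator with a vector $e\in u(E)$ at $z_0$ and arbitrary further slots. It suffices to find a suitable equation with constant coefficients for $h$ in the variable $z_0$.

Add $p$ copies of the invariant tensor $\iota=\sum_iu_i\otimes\bar u^i$, the $j$-th one at $(z_j,y_j)$. Since $\bigwedge^{p+1}E=0$, we have the determinantal relation
\[
\sum_{\sigma\in S_{p+1}}\operatorname{sgn}(\sigma)\,\sigma(e\otimes\iota^{\otimes p})=0,
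\]
where $\sigma$ permutes the slots $z_0,\dots,z_p$. The terms fixing $z_0$ sum to $e\otimes t$, where $t=\sum_{\sigma\in S_p}\operatorname{sgn}(\sigma)\sigma(\iota^{\otimes p})$ is invariant. In every other term, the slot $z_0$ and one of the slots $y_j$ carry the invariant $\iota$. By Lemma~\ref{lem:cluster}, the numerator containing $e\otimes t$ is therefore killed by
\[
Q=\prod_{j=1}^p(\partial_{z_0}+\partial_{y_j})^{D+1},
\]
with $D$ depending only on the weights. Now apply Lemma~\ref{lem:cluster} to the $2p$ slots of $t$. Since $Q$ commutes with $\partial_S$, we obtain
\[
Q(h\,\Gamma)=0,\qquad\text{where }\Gamma=\num{t}_{\psi_0}.
\]

We have $\Gamma\neq0$. Indeed, taking the leading pole of $\langle t\rangle_{\psi_0}$ at $z_j=y_j$ for each $j$ gives
\[
\pm\sum_{\sigma\in S_p}\operatorname{sgn}(\sigma)\,p^{\#\text{cycles of }\sigma}=\pm\,p!.
\]
So the cyclic module $\C[\partial_{y_1},\dots,\partial_{y_p}]\,\Gamma$ has a one-dimensional quotient, on which $\partial_{y_j}$ acts by some scalar $-c_j$. As $h$ and $\Gamma$ depend on disjoint sets of variables, we may pass to this quotient, and we find
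\[
\prod_{j=1}^p(\partial_{z_0}-c_j)^{D+1}h=0.
\]
The $c_j$ depend only on $\phi$, $u$ and $\bar u$. If $\phi=\phi_0$ then $\Gamma$ is a polynomial, so $c_j=0$.
\end{proof}

The case $\phi=\phi_0$ has the following consequence, which we prove in Appendix~\ref{app:A}.

\begin{proposition}\label{prop:generation}
\leavevmode
\begin{enumerate}
\item Each $V^{[E]}/(A_+)_{(-1)}V^{[E]}$ is finite-dimensional.
\item There is $d_0\geq1$ such that, for all $d>d_0$,
\[
F_dV=(A_+)_{(-1)}F_dV+\sum_{0<d'<d}(F_{d'}V)_{(-1)}F_{d-d'}V.
\]
\end{enumerate}
In particular, $\gr V$ is strongly generated by $A$ and a finite-dimensional graded $G$-stable subspace $U'$ of positive degree.
\end{proposition}

\begin{lemma}\label{lem:uniform}
For each $E$ there is an integer $r_E$ with the following property. For all $u\in V^{[E]}$ and $v\in V$, we have $\psi_0(Y(u,z)v)=\sum_ce^{cz}f_c(z)$, with $f_c\in\C[z^{\pm1}]$ of degree at most $r_E$.
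\end{lemma}
\begin{proof}
Only $v\in V^{[E^*]}$ contributes. For homogeneous $w\in A_+$, the normal ordering and commutator formulas give
\begin{align*}
\psi_0\bigl(Y(w_{(-1)}u,z)v\bigr)&=\phi(w)\psi_0(Y(u,z)v)\pm\sum_{j\geq0}z^{-j-1}\psi_0\bigl(Y(u,z)w_{(j)}v\bigr),\\
\pm\psi_0\bigl(Y(u,z)w_{(-1)}v\bigr)&=\phi(w)\psi_0(Y(u,z)v)-\sum_{j\geq0}(-1)^jz^{-j-1}\psi_0\bigl(Y(w_{(j)}u,z)v\bigr).
\end{align*}
The right-hand sides involve pairs of smaller total weight, and no positive powers of $z$. By Proposition~\ref{prop:generation}(1) and induction we are reduced to finitely many pairs $(u,v)$, and Proposition~\ref{prop:minors} applies to these.
\end{proof}

\section{From exponents to connections}\label{sec:connection}

We now show that the exponents of Proposition~\ref{prop:minors} are the eigenvalues of a single element of $\g$.

\begin{proposition}\label{prop:connection}
For every $\phi\in X_A$ there are $a\in\g$, an $a$-module $M$ and a $\phi$-vector $m\neq0$ in $M$, such that $m\,u(z)=O(z^{r_E})$ for all $E$ and all $u\in V^{[E]}$.
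\end{proposition}
\begin{proof}
Let $\mathcal E$ be the space of $\psi\in V^*$ whose numerators are exponential polynomials, with exponents $c_i\in C_{\Delta_i}$ satisfying $\sum_{i\in S}c_i=0$ whenever the slots $S$ carry an invariant tensor. By Lemma~\ref{lem:cluster} and Proposition~\ref{prop:minors}, $\psi_0\in\mathcal E$. Correlation functions of elements of $\mathcal E$ lie in the ring of exponential polynomials with the $z_i-z_j$ inverted. This ring is graded by the exponents. We write $u^{[c]}(z)$ in a slot to select the part with exponent $c$ in $z$.

\emph{Step 1: components of the fields.} For $\psi\in\mathcal E$, define $\psi u^c_n\in V^*$ by
\[
\psi(Y(u,z)v)=\sum_{c,n}e^{cz}z^{-n-1}(\psi u^c_n)(v).
\]
The correlation functions of $\psi u^c_n$ are obtained from those of $\psi$ with an extra slot $u(z)$, by expanding at $z=\infty$ and taking the coefficient of $e^{cz}z^{-n-1}$. Hence $\psi u^c_n\in\mathcal E$.

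Put $u^c(z)=\sum_nu^c_nz^{-n-1}$, and let $x\in V$. Up to sign, $(\psi u^c(z)v^{c'}(y))(x)$ and $(\psi v^{c'}(y)u^c(z))(x)$ are two expansions of one rational function, namely the coefficient of $e^{cz+c'y}$ in $\langle u(z)v(y)x(0)\rangle_\psi$. So these series are mutually local, of the same order as in $V$. By Lemma~\ref{lem:uniform}, $\psi_0$ is smooth for them. Expanding $\langle u(z)v(y)x(0)\rangle_\psi$ at $z=y$, we find that on smooth vectors
\begin{equation}\label{eq:components}
(u_{(n)}v)^b(y)=\sum_{c+c'=b}\ \sum_{k\geq0}\frac{c^k}{k!}\,u^c(y)_{(n+k)}v^{c'}(y).
\end{equation}

\emph{Step 2: central projectors.} For each $E$ choose $u,\bar u$ as in Lemma~\ref{lem:simple}, and let $N=\Delta+\Delta'$. For any further insertions $X$, put
\[
\langle\epsilon^{c,j}_i(y)X\rangle_\psi=\Bigl[(z-y)^N\langle u_i^{[c]}(z)\,\bar u^j(y)\,X\rangle_\psi\Bigr]_{z=y}.
\]
This makes sense because $\Theta$ contains $z-y$ to the power $N$. We claim that for every homogeneous $G$-map $v:E\to V$,
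\begin{equation}\label{eq:projector}
\sum_j\langle\epsilon^{c,j}_i(y)\,v_j(x)\,X\rangle_\psi=\langle v_i^{[c]}(x)\,X\rangle_\psi.
\end{equation}
Indeed, in $\sum_j\langle u_i(z)\bar u^j(y)v_j(x)X\rangle_\psi$ the exponents of $y$ and $x$ add up to zero, since $\sum_j\bar u^j\otimes v_j$ is invariant. So the part with exponent $c$ in $z$ is the part with total exponent $c$ in $z,y,x$. Taking this part commutes with multiplying by $(z-y)^N$ and setting $z=y$. The latter operation turns the whole function into $\langle v_i(x)X\rangle_\psi$, and \eqref{eq:projector} follows.

Take $v=u$ and $X=\bar u^k(x')X'$ in \eqref{eq:projector}, multiply by $(x-x')^N$ and set $x=x'$. This gives
\[
\langle\epsilon^{c,k}_i(y)X'\rangle_\psi=\langle\epsilon^{c,k}_i(x')X'\rangle_\psi,
\]
so these functions do not depend on $y$. Define $\psi\epsilon^{c,j}_i\in V^*$ by $v\mapsto\langle\epsilon^{c,j}_i(y)v(0)\rangle_\psi$. Its correlation functions are the $\langle\epsilon^{c,j}_i(y)X\rangle_\psi$. It lies in $\mathcal E$, as one sees by clearing all denominators and taking the top coefficient in $y$. Because of the independence of $y$, the order in which variables are expanded does not matter. Hence the $\epsilon^{c,j}_i$ commute with each other and with all the operators of Step~1. In terms of operators, \eqref{eq:projector} says
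\begin{equation}\label{eq:projector2}
\sum_j\epsilon^{c,j}_i\,v_j^{c'}(x)=\delta_{c,c'}\,v_i^c(x).
\end{equation}

\emph{Step 3: specialisation.} The operators of Steps 1 and 2 generate from $\psi_0$ a module of countable dimension, all of whose vectors are smooth. Let $M$ be a simple quotient, and let $m\neq0$ be the image of $\psi_0$. By Dixmier's version of Schur's lemma, the $\epsilon^{c,j}_i$ act on $M$ by scalars.

The vectors $v\in V$ with $v^c(z)=0$ on $M$ for all $c$ form a submodule of $V$, by \eqref{eq:components}. It does not contain $\vac$, so it is zero. Let $V(c)$ be the space of $v$ with $v^{c'}(z)=0$ on $M$ for all $c'\neq c$. By \eqref{eq:projector2}, $V=\bigoplus_cV(c)$, and the projection onto $V(c)$ acts on
\[
V^{[E]}=E\otimes\operatorname{Hom}_G(E,V)
\]
through the matrix $(\epsilon^{c,j}_i)\in\operatorname{End}E$. By \eqref{eq:components}, $V(c)_{(n)}V(c')\subset V(c+c')$.

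Therefore the operator $a$ acting by $c$ on $V(c)$ is a derivation of $V$, and it acts on each $V^{[E]}$ through an element $a_E\in\operatorname{End}E$. By Lemma~\ref{lem:simple}(3), the $a_E$ define a natural endomorphism of every representation of $G$. By Lemma~\ref{lem:simple}(2), $a_{E\otimes E'}=a_E\otimes1+1\otimes a_{E'}$. Tannaka duality now gives $a\in\g$.

Finally put $u(z)=\sum_cu^c(z)$. For $u\in V(c)$ and $v\in V(c')$, inverting \eqref{eq:components} gives
\[
u(z)_{(n)}v(z)=\sum_{k\geq0}\frac{(-c)^k}{k!}(u_{(n+k)}v)(z).
\]
This is \eqref{eq:module} with $\alpha=a$. The properties of $m$ follow from $\psi_0\in\W_\phi$ and Lemma~\ref{lem:uniform}.
\end{proof}

\section{Associated variety of $V^G$}\label{sec:variety}

\subsection{Finiteness}
We first show that restriction loses only a finite amount of information.

\begin{lemma}\label{lem:eigen}
The image of $a$ in $\g\git G$ is determined by $\rho(a,\psi)$.
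\end{lemma}
\begin{proof}
Take $u,\bar u$ as in Lemma~\ref{lem:simple}. The series $\sum_iY(u_i,z)\bar u^i$ has coefficients in $A$, and
\[
\psi\Bigl(\sum_iY(u_i,z)\bar u^i\Bigr)=\sum_i\psi\bigl(Y^a(e^{za}u_i,z)\bar u^i\bigr)=\sum_ce^{cz}f_c(z).
\]
Here $f_c$ is a Laurent polynomial, because $\psi\in X_{V^a}$. Its coefficient of $z^{-\Delta-\Delta'}$ is the multiplicity of $c$ as an eigenvalue of $a$ on $E$. So $\psi|_A$ determines $\operatorname{tr}_Ea^k$ for all $E$ and $k$, and these functions span $\C[\g]^G$.
\end{proof}

\begin{lemma}\label{lem:finite}
Let $W$ be $V$ or $\gr V$. Then $\R(W)^G$ is a finite module over $R_A\otimes\C[\g]^G$.
\end{lemma}
\begin{proof}
In both cases $W^G=A$, and $W$ is strongly generated by $A_+$ and a finite-dimensional graded $G$-stable space $U$. Let $\mathcal G_q\subset W$ be the span of the monomials
\[
u^1_{(-1-k_1)}\cdots u^n_{(-1-k_n)}\vac,\qquad k_i\geq0,
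\]
in homogeneous generators whose weights add up to at most $q$. By~\cite{Li2}, $(\mathcal G_q)_{(n)}\mathcal G_{q'}$ lies in $\mathcal G_{q+q'}$ for all $n$, and in $\mathcal G_{q+q'-1}$ for $n\geq0$.

Filter $\R(W)$ by the images of $\mathcal G_q\otimes\C[\g]$. By \eqref{eq:twist}, the symbol of the monomial above is $\prod_i(a^{k_i}u^i)/k_i!$. So the associated graded algebra is an equivariant quotient of $\C[\g]\otimes S(U)\otimes S(A_+)$. Moreover, the symbols of elements of $A$ include the functions
\[
f(x,ax,a^2x,\dots),\qquad(a,x)\in\g\times U_{\bar0}^*,
\]
for all multihomogeneous $G$-invariant polynomials $f$ in several vectors. The covariant module $(\C[\g]\otimes S(U))^G$ is finite over $\C[\g\times U^*_{\bar0}]^G$. By Hilbert's criterion, it therefore suffices to show that these functions and $\C[\g]^G$, taken in positive degree, cut out the null cone of $\g\times U^*_{\bar0}$.

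Suppose that they vanish at $(a,x)$. Then $a$ is nilpotent. By the Hilbert--Mumford criterion, the span $L$ of the $a^kx$ lies in the sum $U^*_{>0}$ of the positive weight spaces of some cocharacter $\nu$. Let $P$ be the parabolic subgroup of $\nu$. The set
\[
\{gP\mid L\subset gU^*_{>0}\}\subset G^0/P
\]
is closed, non-empty and stable under the group $e^{ta}$. By Borel's fixed point theorem we may conjugate $\nu$ so that also $a\in\operatorname{Lie}P$. Then $\nu(t)(a,x)$ tends to $(a',0)$ with $a'$ nilpotent, so $(a,x)$ is in the null cone.
\end{proof}

\begin{proposition}\label{prop:finite}
$\R(V)^G$ is a finite module over $R_A$.
\end{proposition}
\begin{proof}
If $\rho(a,\psi)=\phi_0$, then Lemma~\ref{lem:eigen} shows that $a$ is nilpotent, by comparison with the vertex of $X_V$. Hence invariants of positive degree in $\C[\g]$ are nilpotent modulo $A_+\R(V)$, and so modulo $A_+\R(V)^G$. By Lemma~\ref{lem:finite}, $\R(V)^G/A_+\R(V)^G$ is finite-dimensional. The graded Nakayama lemma finishes the proof.
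\end{proof}

\subsection{Surjectivity}
Fix $\phi\in X_A$. The fields of Proposition~\ref{prop:connection} may grow polynomially. We now remove this growth by changing the gauge and the module.

Let $\xi$ be a rational cocharacter of $H$, and let $s\geq0$ be rational. Decompose $\alpha=\sum_\beta\alpha_\beta$ into $H$-weights, including $\beta=0$.

\begin{definition}
A $\phi$-vector $m$ in an $\alpha$-module is \textbf{$(\xi,s)$-bounded} if
\begin{align}
\alpha_\beta&=O(z^{-\beta(\xi)})&&\text{for all }\beta,\label{eq:bound1}\\
m\,u(z)&=O(z^{sd+\mu(\xi)})&&\text{for all }d\geq1\text{ and all }u\in F_dV\text{ of $H$-weight }\mu.\label{eq:bound2}
\end{align}
\end{definition}

Let $\bar\alpha=\sum_\beta\bar\alpha_\beta\in\g$, where $\bar\alpha_\beta$ is the coefficient of $z^{-\beta(\xi)}$ in $\alpha_\beta$. For $u\in F_dV$ of $H$-weight $\mu$, let $\ell_d(u)$ be the coefficient of $z^{sd+\mu(\xi)}$ in $u(z)$. Coefficients of non-integral powers are zero. The next lemma is a computation, which we give in Appendix~\ref{app:B}.

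\begin{lemma}\label{lem:leading}
Assume \eqref{eq:bound1}.
\begin{enumerate}
\item If a $\phi$-vector satisfies \eqref{eq:bound2} for $d\leq d_0$, then it is $(\xi,s)$-bounded.
\item The operators $\ell_d(u)$ preserve the space $\Omega$ of $(\xi,s)$-bounded vectors. They make $\Omega$ a module over $R_{V^{\bar\alpha}}$ if $s=0$, and over $R_{(\gr V)^{\bar\alpha}}$ if $s>0$. Each $w\in A$ acts by $\phi(w)$.
\end{enumerate}
\end{lemma}

\begin{lemma}\label{lem:eigenvector}
If some $\alpha$-module contains a non-zero $(\xi,s)$-bounded vector, then some $\alpha$-module contains one that is a common eigenvector of the $\ell_d(u)$.
\end{lemma}
\begin{proof}
The algebra acting on $\Omega\subset M$ is supercommutative, and it is finitely generated by Proposition~\ref{prop:generation}. So there is $m\neq0$ in $\Omega$ whose annihilator is a prime ideal containing the odd elements. The quotient by this ideal is a finitely generated domain $\Lambda$.

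Let $\mathbf m\in\operatorname{Hom}_\C(\Lambda,M)$ be the map $f\mapsto mf$, and let $N$ be the subspace generated by $\mathbf m$ under the modes of $V$. Since $m\Lambda\subset\Omega$, the vector $\mathbf m$ is smooth. So $N$ is an $\alpha$-module of countable dimension, and $\mathbf m$ is $(\xi,s)$-bounded. The algebra $\Lambda$ acts on $\operatorname{Hom}_\C(\Lambda,M)$ by precomposition. This action commutes with the modes, and $\ell_d(u)\in\Lambda$ sends $\mathbf m$ to $\mathbf m\,\ell_d(u)$. Hence it preserves $N$, and $\mathbf m$ is not a torsion element.

Write $N$ as an increasing union of finitely generated $\Lambda$-modules $N_k\ni\mathbf m$. For each $k$ there is a homomorphism $N_k\to\Lambda$ that does not kill $\mathbf m$. So the maximal ideals $\mathfrak m$ with $\mathbf m\in\mathfrak mN_k$ lie in a proper closed subset of $\operatorname{specm}\Lambda$. Countably many such subsets do not cover it. For $\mathfrak m$ outside all of them, the image of $\mathbf m$ in $N/\mathfrak mN$ is the required vector.
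\end{proof}

\begin{proposition}\label{prop:surjective}
The point $\phi$ lies in the image of $\rho$.
\end{proposition}
\begin{proof}
Consider all $s$ for which some $\alpha$-module, for some $\alpha$ and $\xi$, contains a non-zero $(\xi,s)$-bounded vector. By Proposition~\ref{prop:connection} and Lemma~\ref{lem:leading}(1), every large $s$ has this property, with $\xi=0$.

For fixed $\alpha$ and $m$, Lemma~\ref{lem:leading}(1) expresses boundedness by finitely many inequalities
\begin{equation}\label{eq:LP}
s\geq0,\qquad k_\beta\leq-\beta(\xi),\qquad k_{d,\mu}\leq sd+\mu(\xi)\quad(1\leq d\leq d_0).
\end{equation}
Here $k_\beta$ is the degree of $\alpha_\beta$, and $k_{d,\mu}$ is the largest power of $z$ in the series $m\,u(z)$ with $u\in F_dV$ of $H$-weight $\mu$. Inequalities corresponding to zero series are omitted. The constants are integers, and the linear forms belong to a fixed finite set. By Cramer's rule, the minimum of $s$ subject to \eqref{eq:LP} is attained at a rational point and has denominator dividing a fixed integer. So there is a smallest $s$ among all choices of $\alpha$, $m$ and $\xi$.

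Choose data attaining it. By Lemma~\ref{lem:eigenvector} we may assume that $m$ is a common eigenvector, with eigenvalue $\chi$. If $s=0$, then $(\bar\alpha,\chi)\in\X$ and $\rho(\bar\alpha,\chi)=\phi$, as required. Suppose that $s>0$. Then $(\bar\alpha,\chi)$ is a point of $\operatorname{specm}\R(\gr V)$. We claim that, after a gauge transformation, there is a cocharacter $\nu$ of $H$ such that
\begin{equation}\label{eq:nu}
\begin{aligned}
\bar\alpha_\beta\neq0&\ \Longrightarrow\ \beta(\nu)\geq0,\\
\chi(u)\neq0&\ \Longrightarrow\ \mu(\nu)<0\qquad(u\in\gr_dV\text{ of $H$-weight }\mu,\ d\geq1).
\end{aligned}
\end{equation}

Granting this, replace $\xi$ by $\xi-\varepsilon\nu$ with $\varepsilon>0$ small. An inequality for $k_\beta$ in \eqref{eq:LP} is an equality only if $\bar\alpha_\beta\neq0$, so these inequalities continue to hold. An inequality for $k_{d,\mu}$ is an equality only if $\chi(u)\neq0$ for some $u$ of the corresponding degree and weight, so all of these become strict. We can then decrease $s$, which is a contradiction.

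It remains to prove the claim. Let $q$ be the image of $(\bar\alpha,\chi)$ in $\g\times U'^*$, and let $Z=\g\times\{0\}$. Since $\R(\gr V)$ is generated by $\g^*$, $A$ and $U'$, it is enough to arrange that $\lim_{t\to0}\nu(t)q$ exists and lies in $Z$. If $q\in Z$ we take $\nu=0$, so assume that $q\notin Z$.

The algebra $\R(\gr V)^G$ is graded by $d$, and by Lemma~\ref{lem:finite} it is finite over its part of degree zero. Its elements of positive degree are therefore nilpotent. Hence $q$ and $(\bar\alpha,0)$ have the same image in $(\g\times U'^*)\git G$, and the closure of $G^0q$ meets $Z$. In this situation Kempf~\cite[Theorem 3.4, Corollary 3.5]{Ke} attaches to $(q,Z)$ a canonical parabolic subgroup $P(q)\subset G^0$. It satisfies $P(gq)=gP(q)g^{-1}$, and each of its maximal tori has a cocharacter $\nu$ with $\lim_{t\to0}\nu(t)q\in Z$.

Put $\theta=e^{2\pi i\xi}\in H$. By the definition of the leading terms, $\theta$ fixes $\bar\alpha$ and multiplies the degree $d$ part of $\chi$ by $e^{2\pi isd}$. This rescaling commutes with $G$ and preserves $Z$, so it does not change $P(q)$. Thus $\theta$ normalises $P(q)$, and so lies in a maximal torus $H'$ of $P(q)$. Both $H$ and $H'$ are maximal tori of the centraliser of $\theta$. Hence $H'=hHh^{-1}$ for some $h\in G^0$ commuting with $\theta$.

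Because $h$ commutes with $\theta$, the element $g=z^{-\xi}hz^{\xi}$ lies in $G^0(K)$. We have $g^{-1}\partial_zg=z^{-1}(\xi-g^{-1}\xi g)$, which does not contribute to the leading term of the connection. So the gauge transformation by $g$ preserves \eqref{eq:bound1} and \eqref{eq:bound2}, and it replaces $(\bar\alpha,\chi)$ by $h^{-1}\cdot(\bar\alpha,\chi)$. The new parabolic subgroup contains $H$, and the claim follows.
\end{proof}

We can now prove the results stated in the introduction.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Since $R_A$ has countable dimension, an element vanishing at every point of $X_A$ is nilpotent. By Proposition~\ref{prop:surjective}, $(R_A)_{\mathrm{red}}$ therefore embeds in $(\R(V)^G)_{\mathrm{red}}$. The latter algebra is finitely generated, and by Proposition~\ref{prop:finite} it is finite over the former. By the Artin--Tate lemma $(R_A)_{\mathrm{red}}$ is finitely generated, and (1) follows. The map $\pi$ exists by Lemma~\ref{lem:eigen}. It is continuous because a finite surjective morphism is closed.
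\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:product}]
We show that $\X\cong\g\times X_V$ equivariantly. An action is inner if there is an equivariant linear map $a\mapsto J^a$ from $\g$ to the even part of $V_1$ with $a=J^a_{(0)}$. For $J=J^a$, the modes $J_{(0)}$ and $J_{(1)}$ commute, and
\[
[J_{(1)},Y(u,z)]=Y\bigl((J_{(1)}+za)u,z\bigr).
\]
So $e^{J_{(1)}}$ is an isomorphism $V^a\to V$. This is a variant of Li's construction in~\cite{Li1}. The map $(a,x)\mapsto(a,x\circ e^{J^a_{(1)}})$ is the required isomorphism.

In the second case, $V$ is freely generated by a $G$-stable space $U$ with $U_{(j)}U\subset U\oplus\C\vac$ for $j\geq0$. The modes $u^a_{(n)}$ with $u\in U$ and $n\leq-1$ then span a Lie superalgebra $\mathfrak l$. Its derived algebra lies in the span $\mathfrak l'$ of the modes with $n\leq-2$. By \eqref{eq:twist} and triangularity, $V^a$ is freely generated by $\vac$ over $U(\mathfrak l)$, and $C_2(V^a)=\mathfrak l'V^a$. Hence $\R(V)=\C[\g]\otimes S(U)$.
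\end{proof}

\subsection{Sheets \& other examples}
Corollary~\ref{cor:product} shows that the following orbifolds have irreducible associated varieties of the indicated dimensions. Here $\mathfrak k$ is a simple Lie algebra with adjoint group $\mathsf K$, and in the last row $k$ is any non-critical level at which $V^k(\mathfrak k)$ is simple.
\[
\begin{array}{l|c|c|c}
V&G&\X&\dim X_{V^G}\\\hline
n\text{ free bosons}&O_n&\mathfrak{so}_n\times\C^n&n\\
n\text{ $\beta\gamma$-systems}&GL_n&\mathfrak{gl}_n\times T^*\C^n&2n\\
L_k(\mathfrak k),\ k\in\Z_{>0}&\text{any reductive }G\subset\mathsf K&\g&\operatorname{rank}G\\
V^k(\mathfrak k)&\mathsf K&\mathfrak k\times\mathfrak k^*&\dim\mathfrak k
\end{array}
\]
In the third row, $\pi$ is a homeomorphism onto $\g\git G$. We end with the general form of the phenomenon in Theorem~\ref{thm:FS}.

\begin{corollary}
We always have $\dim X_{V^G}\leq\dim X_V+\operatorname{rank}G$. If $G^0$ acts trivially on $X_V$, then $\pi^{-1}(0)$ is the image of $X_V$ in $X_{V^G}$.
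\end{corollary}
\begin{proof}
Since the family $\X\to\g$ is graded, $\dim X_{V^a}\leq\dim X_V$ for all $a$. Each fibre of $\g\to\g\git G$ is a finite union of orbits, so each fibre of $\X\git G\to\g\git G$ is covered by finitely many $X_{V^a}$. This gives the inequality.

If $G^0$ acts trivially on $X_V$, then $R_V$ is finite over $R_A$, and so $\R(V)$ is finite over $R_A\otimes\C[\g]$. The image of $\X$ in $X_A\times\g$ is therefore closed and $G$-stable. If $\pi(\phi)=0$, this image contains $(\phi,a)$ for some nilpotent $a$, and hence contains $(\phi,0)$. The reverse inclusion is clear.
\end{proof}

For $V=L_1(\psl_{n|n})$ and $G=\C^\times$, the map $\pi$ is thus a function on the closure of the sheet, and its zero fibre is the closure of the minimal nilpotent orbit.

\begin{remark}
The morphism in Theorem~\ref{thm:main} need not be an isomorphism, and $\pi$ need not be regular. For a pair of symplectic fermions and $G=\C^\times$, the variety $\X$ is the line $\g$. Its coordinate has degree one, whereas $V^G$ has no vectors of weight one. We do not know whether the morphism is always bijective.
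\end{remark}

\appendix
\section{}\label{app:A}

This appendix contains the proof of Proposition~\ref{prop:generation}. Let $B=\C\oplus B_+$ be a finitely generated, $\mathbb N$-graded commutative $G$-algebra. Regard it as a vertex algebra with $T=0$, and give $V\otimes B$ the total grading. Put
\[
A'=(V\otimes B)^G,\qquad I=(V\otimes B_+)^G.
\]
We show that
\begin{equation}\label{eq:fg}
\dim I/(A'_+)_{(-1)}I<\infty.
\end{equation}

Part (1) of the proposition is the case $B=\C\oplus E^*$, with $E^*$ an ideal of square zero. For part (2), let $B_d$ be the span of the matrix coefficients of $E_0^{\otimes d}$, and let $B=\bigoplus_dB_d$. This algebra is generated by $B_1$, and evaluation at the identity identifies $A'$ with the Rees algebra $\bigoplus_dF_dV$. So \eqref{eq:fg} gives (2), as well as the statement about $\gr V$.

To prove \eqref{eq:fg}, let $f\neq0$ be a functional on $I$ that is supported in total weight $\Delta$ and kills $(A'_+)_{(-1)}I$. We must bound $\Delta$. Extend $f$ to a $G$-invariant functional on $V\otimes B$ that vanishes on $V\otimes1$. Let $U$ be a finite-dimensional graded $G$-stable space of strong generators, which is the sum of one for $V$ and one for $B$.

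Some correlation function $F=\langle t\rangle_f$ of homogeneous generators is non-zero. Choose it so that the sum of the weights of the generators is minimal. We may assume that $t\in U^{\otimes n}$ is invariant. At least one slot comes from $B$.

\emph{$F$ is a polynomial.} Its polar coefficients along a diagonal are correlation functions in which two generators are replaced by a product $u_{(j)}u'$ with $j\geq0$. By strong generation, these are combinations of Laurent coefficients of correlation functions of generators of smaller total weight. They vanish by minimality. So $F$ is a power series, homogeneous of degree $\Delta$ minus the total weight of the generators.

\emph{$n$ is bounded.} By Hilbert's finiteness theorem and Weyl's polarisation theorem~\cite{PV}, the algebras $S(U\otimes\C^n)^G$ are generated in degrees at most some $n_0$, independent of $n$. Here we disregard parity. Taking multilinear parts, we see that if $n>n_0$ then $t$ is a sum of products $t_S\otimes t_{S'}$ of invariant tensors on two non-empty sets of slots. Label these so that $S'$ contains a slot from $B$. Then in \eqref{eq:assoc} we have $w(x)\in A'[\![x]\!]$ and $v(z')\in I[\![z']\!]$. Minimality gives $f(v(z'))=0$, and so
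\[
f\bigl(Y(w(x),y)v(z')\bigr)=O(y^{-1}).
\]
But $\langle t_S\otimes t_{S'}\rangle_f$ is a polynomial by the previous paragraph, so it vanishes. This contradicts $F\neq0$. Hence $n\leq n_0$.

\emph{The degree of $F$ is bounded.} For $b\in B$, the functional $v\mapsto f(v\otimes b)$ lies in $\W_{\phi_0}$. Since $n\leq n_0$, Proposition~\ref{prop:minors} bounds $\deg F$ independently of $f$. Therefore $\Delta$ is bounded, which proves \eqref{eq:fg}.\qed

\section{}\label{app:B}

Here we prove Lemma~\ref{lem:leading}. For $u\in F_dV$ of $H$-weight $\mu$, give $z^ku$ the order $k+sd+\mu(\xi)$. An element of $V\otimes K$ has order at most $r$ if it is a $\C[\![z^{-1}]\!]$-linear combination of such terms of order at most $r$. Orders add under all products of $V$, and $\partial_z$ lowers them by one. By \eqref{eq:bound1}, $\nabla$ does not raise orders, and it agrees with $-z^{-\xi}\bar\alpha z^{\xi}$ up to terms that lower them.

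Let $m$ be a $\phi$-vector. Call $u$ \emph{good} if $m\,u(z)=O(z^r)$ whenever $u$ has order at most $r$. Let $x$ and $v$ be good, with conformal weights adding up to $\Delta$, and with orders at most $r$ and $r'$, where $0\leq r<1$. Suppose that all elements of conformal weight less than $\Delta$ are good. By \eqref{eq:module},
\[
m\,x(z)_{(j)}v(z)=O(z^{r+r'})\qquad(j\geq0).
\]
Also $m\,x_+(z)=m\,x_{-1}$, because $r<1$. Hence \eqref{eq:comm} and \eqref{eq:normal} give
\begin{align}
m\,[x_{-1},v(z)]&=O(z^{r+r'-1}),\label{eq:B1}\\
m\,x(z)_{(-1)}v(z)&=\pm\,m\,v(z)x_{-1}+O(z^{r+r'-1}).\label{eq:B2}
\end{align}
By \eqref{eq:module}, the fields $(x_{(-1)}v)(z)$ and $x(z)_{(-1)}v(z)$ differ by fields of smaller conformal weight and order at most $r+r'$. Therefore
\begin{equation}\label{eq:B3}
m\,(x_{(-1)}v)(z)=O(z^{r+r'}).
\end{equation}
Multiplying $x$ by a power of $z$ removes the restriction on $r$ from \eqref{eq:B3}.

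To prove (1), we establish \eqref{eq:bound2} for all $d\geq0$, by induction on the conformal weight and then on $d$. It holds for $d\leq d_0$ by assumption. For $d>d_0$, Proposition~\ref{prop:generation}(2) reduces us to a product $x_{(-1)}v$. If both factors have positive conformal weight, we use \eqref{eq:B3}. Otherwise the product lies in $F_{d-1}V$, and we use the induction on $d$.

To prove (2), let $m\in\Omega$, so that all elements are good. Every non-zero operator $\ell_d(u)$ is of the form $x_{-1}$ with $x$ of order at most zero. By \eqref{eq:B1} with $r=0$, the vector $m\,x_{-1}$ is again a bounded $\phi$-vector, and the operators $\ell_d(u)$ supercommute on $\Omega$.

Now take $x\in F_dV$ and $v\in F_{d'}V$, of $H$-weights $\mu$ and $\mu'$. We claim that on $\Omega$
\begin{equation}\label{eq:B4}
\ell_{d+d'}\bigl(x^{\bar\alpha}_{(-1)}v\bigr)=\ell_d(x)\,\ell_{d'}(v),\qquad \ell_d\bigl((T-\bar\alpha)x\bigr)=0.
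\end{equation}
If $s(d+d')+(\mu+\mu')(\xi)$ is not an integer, both sides of the first identity vanish, because $\bar\alpha$ only involves weights $\beta$ with $\beta(\xi)\in\Z$. Otherwise, multiply $x$ and $v$ by powers of $z$ so that their orders are $r\in[0,1)$ and $-r$, and take constant terms in \eqref{eq:B2}. By \eqref{eq:module} and \eqref{eq:twist}, the left side gives $m\,\ell_{d+d'}(x^{\bar\alpha}_{(-1)}v)$. The right side gives $m\,\ell_d(x)\ell_{d'}(v)$, which is zero if $r\neq0$. The second identity follows by comparing leading coefficients in \eqref{eq:deriv}, since differentiation lowers the power of $z$.

If $s=0$, then $\ell_d(u)$ does not depend on $d$, and $\ell$ is defined on $V$. If $s>0$, then $\ell_d$ vanishes on $F_{d-1}V$, and $\ell$ is defined on $\gr V$. In both cases \eqref{eq:B4} shows that $\ell$ is multiplicative and kills
\[
x^{\bar\alpha}_{(-2)}v=\bigl((T-\bar\alpha)x\bigr)^{\bar\alpha}_{(-1)}v.
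\]
Finally, $\ell_0(w)=\phi(w)$ on $\phi$-vectors.\qed

\end{document}
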